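\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\P{{\mathbb P}}\def\E{{\mathbb E}}\def\1{{\bf 1}}
\def\sD{{\mathcal D}}\def\wh{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Explicit Dirichlet heat kernel estimates in rough sets]
{Explicit Dirichlet heat kernel estimates in rough open sets for L\'evy processes with low intensity of small jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider L\'evy processes whose L\'evy density is comparable to a decreasing profile of order at most $|z|^{-d}$. Geometric stable processes and the logarithmic Laplacian are the model cases. We obtain a two-sided estimate of the Dirichlet heat kernel which is explicit in terms of the L\'evy density and the open set, and in which the only loss is a multiplicative constant. It holds in all open sets with porous boundary. These include Lipschitz and $\kappa$-fat sets, cusps, horns, and, with uniform constants, all convex sets. The L\'evy density need not be symmetric or continuous.
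\end{abstract}

\section{Introduction and Main results}

\subsection{Introduction}
Let $p(t,x,y)$ be the transition density of a L\'evy process in $\R^d$, and let $p_D(t,x,y)$ be that of the process killed at the exit time $\tau_D$ from an open set $D$. A central aim of the theory is to read off the size of $p_D$ from the jump kernel and the shape of $D$. For $C^{1,1}$ sets this was achieved in \cite{Zh} for Brownian motion, in \cite{CKS10} for stable processes, and in \cite{BGR14,CKS14} for unimodal processes with weak scaling. For Lipschitz and $\kappa$-fat sets, the known results \cite{Va,BGR10,CKS14,CKSV,Le} are factorizations of the type
\begin{equation}\label{e:fact}
p_D(t,x,y)\asymp \P_x(\tau_D>t)\,\P_y(\tau_D>t)\,p(t,x,y),
\end{equation}
with the usual modifications in the Gaussian and non-symmetric cases. They leave the survival probability undetermined, and it is remarked in the introduction of \cite{BGR15} that less explicit estimates should be expected in Lipschitz sets. Beyond fat sets, sharp estimates have been found for special shapes, such as the horns in \cite{CKW}. All these works concern operators of positive order.

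For operators of order zero, Green functions of $C^{1,1}$ sets were estimated in \cite{KM}, and free heat kernels in \cite{GRT}. Our starting point is the paper of Cho, Kang and Kim \cite{CKK}. Let $\nu$ be an isotropic unimodal L\'evy density with $r^d\nu(r)$ bounded, and let $L$ be its tail. Under scaling and smoothness conditions on $\nu$, they showed that in a $C^{1,1}$ set, for bounded $t$ and $r=|x-y|\le1$, the kernel $p_D$ is bounded above and below by multiples of
\begin{equation}\label{e:ckk}
\big(1+tL(\delta(x))\big)^{-1/2}\big(1+tL(\delta(y))\big)^{-1/2}\,t\nu(r)\,e^{-ctL(r)},
\end{equation}
where $\delta$ is the distance to the boundary. The constant $c$ differs in the two bounds. For a geometric stable process, their ratio is therefore a negative power of $r$. The boundary decay $L(\delta)^{-1/2}$ has also been studied for the logarithmic Laplacian \cite{CW,HLS,Sen}, under sphere conditions or in $C^{1,1}$ domains.

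We show that at order zero the problem has an explicit solution for a very wide class of sets. Theorem \ref{t:main} determines $p_D$ up to a multiplicative constant, by a formula containing only the L\'evy density and $D$. It assumes no smoothness, fatness or connectedness of $D$, and no symmetry or continuity of the L\'evy density. To our knowledge, no explicit two-sided estimate valid in all Lipschitz domains was previously known for any of the processes above. The formula is not of the form \eqref{e:fact}, which in fact fails for these processes even in a ball (Example \ref{x:smooth}).

The formula describes how a typical surviving path travels from $x$ to $y$. It jumps to a point $z$, spends most of its time in a ball about $z$, and then jumps close to $y$. The cost of leaving $x$, and of arriving at $y$, is an exponential of a weighted volume of $D^c$. For the upper bound we give each jump an \emph{effective size}: the smaller of its length and the depth in $D$ of its deeper endpoint. We then sort paths by the largest effective size. Long jumps of small effective size must land in a thin boundary layer, so they form a bounded perturbation.

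Several classical ideas enter. The dominance of the largest jump for slowly varying tails goes back to Darling \cite{Da}. The use of the tail $L$ as an intrinsic scale is due to Kassmann and Mimica \cite{KaM}. We sum a perturbation series by means of a 3P-type inequality, as in \cite{BJ}. Proposition \ref{p:surv}, the elliptic input of the proof, is in the spirit of Maz'ya's boundary estimate \cite{Ma}; see \cite{Bj,KLW} for nonlocal versions of that estimate.

Section \ref{s:pre} contains deterministic estimates, and Section \ref{s:surv} treats survival probabilities of truncated processes. The small time results are proved in Section \ref{s:small} and the large time result in Section \ref{s:large}. The paper closes with examples.

\smallskip
\noindent{\bf Notations}: We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$, $a_+=a\vee0$ and $\log_+a=(\log a)_+$. The open ball is $B(x,r)$, and $|A|$ is Lebesgue measure. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Unless stated otherwise, constants depend only on $d$, the process, the time horizon $T$, and the constants in {\bf (P)} below.

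\subsection{Setup}
Let $X$ be a L\'evy process in $\R^d$, $d\ge1$, with L\'evy measure $J(z)dz$, which is the sum of its jumps:
\[
\E_0 e^{i\langle\xi,X_t\rangle}=\exp\Big(t\int_{\R^d}(e^{i\langle \xi,z\rangle}-1)J(z)dz\Big).
\]
We assume throughout the following condition.

\smallskip
\noindent{\bf (A)} $\int J=\infty$, and $J(z)\asymp\nu(|z|)$ for a non-increasing function $\nu:(0,\infty)\to(0,\infty)$. There are $C_0\ge1$ and $\beta<d+1$ such that
\begin{gather*}
\ell(r):=r^d\nu(r)\le C_0,\qquad \nu(r)\le C_0\nu(2r)\qquad\text{for all } r>0,\\
\nu(r)\le C_0(r'/r)^{\beta}\nu(r')\qquad\text{for all } 0<r\le r'\le1.
\end{gather*}

We write $\nu(z)=\nu(|z|)$ and put
\[
L(r):=\int_{|z|\ge r}J(z)dz .
\]
Our $\ell(r)$ is $\ell(r^{-1})$ in \cite{CKK}, and its boundedness is condition (S-1) there. The last inequality in {\bf (A)} holds whenever $\ell$ is slowly varying at $0$. Objects attached to the dual process, whose L\'evy density is $J(-z)$, carry a hat.

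For an open set $D$, let $\tau_D:=\inf\{t\ge0:X_t\notin D\}$ and
\[
\delta(z):=1\wedge\dist(z,D^c),\qquad z\in\R^d.
\]
Our only geometric assumption is that the inner boundary layers of $D$ have small volume.

\smallskip
\noindent{\bf (P)} There are $\eta\in(0,1]$ and $C_1>0$ such that for all $x\in\R^d$ and $0<s\le r\le1$,
\[
\big|\{z\in D\cap B(x,r):\delta(z)<s\}\big|\le C_1(s/r)^\eta r^d .
\]

Recall that $D$ is \emph{$\kappa$-fat} if, for some $R_0\in(0,1]$ and all $x\in\overline D$ and $r\le R_0$, the set $D\cap B(x,r)$ contains a ball of radius $\kappa r$.

\begin{remark}\label{r:setup}
(i) Condition {\bf (P)} holds if $\partial D$ is \emph{porous}, that is, if every small ball contains a ball of proportional radius which misses $\partial D$. To see this, split a small cube into $n^d$ equal subcubes, with $n$ large. One of them is at distance at least its side length from $\partial D$. Discard it and iterate (cf.\ \cite{Lu}). Thus {\bf (P)} holds if $D$ is $\kappa$-fat, and also if every small ball centred on $\partial D$ contains a ball of proportional radius in $D^c$. For convex sets it holds with constants depending only on $d$.

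(ii) If $D$ is bounded, {\bf (A)} is needed only for radii up to some $r_0>1\vee\diam D$. Jumps longer than $r_0$ always leave $D$. Changing $J$ there multiplies $p_D$ by $e^{bt}$, for some $b\in\R$, and adds a constant to $L$ on $(0,r_0]$.
\end{remark}

\subsection{Main results}
For $x\in D$ and $t,\rho>0$, define
\begin{equation}\label{e:Psi}
\Psi_t(x,\rho):=\exp\bigg(-\int_{B(x,\rho)\setminus D}\frac{J(z-x)}{t^{-1}+L(|z-x|)-L(\rho)}\,dz\bigg).
\end{equation}
Define $\wh\Psi_t$ in the same way, with $J(x-z)$ in the numerator. For $x,y\in D$, put
\begin{equation}\label{e:H}
H(\rho):=e^{-tL(\rho)}\,\Psi_t(x,\rho)\,\wh\Psi_t(y,\rho),\qquad
R(z):=\delta(z)\wedge|x-z|\wedge|y-z| .
\end{equation}
The dependence of $H$ and $R$ on $t,x,y$ is suppressed. Since $J$ has infinite mass, $X_t$ has a density, and hence so does the killed process. Estimates of $p_D(t,x,y)$ are meant for every $t$, every $x\in D$ and almost every $y\in D$.

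\begin{thm}\label{t:main}
Suppose that {\bf (A)} holds and that $D\subset\R^d$ is an open set satisfying {\bf (P)}. Then for every $T>0$,
\begin{equation}\label{e:main}
p_D(t,x,y)\asymp t^2\int_D \nu(x-z)\,\nu(z-y)\,H(R(z))\,dz,\qquad t\in(0,T],\ x,y\in D.
\end{equation}
The comparison constants depend on $D$ only through $\eta$ and $C_1$.
\end{thm}

In fat sets the integral depends on $D$ only through $H$.

\begin{cor}\label{c:fat}
Suppose that {\bf (A)} holds and that $D$ is $\kappa$-fat. Then for $t\in(0,T]$, $x,y\in D$ and $r=|x-y|$,
\[
p_D(t,x,y)\asymp t\nu(r)H(r)+t^2\int_{|h|>r}\nu(h)^2H(|h|)\,dh ,
\]
with constants depending on $D$ only through $\kappa$ and $R_0$.
\end{cor}

When $J(z)\asymp|z|^{-d}$ near the origin, we cover all times in bounded sets.

\begin{thm}\label{t:large}
Suppose that {\bf (A)} holds, $\liminf_{r\to0}\ell(r)>0$, and $D$ is a bounded open set satisfying {\bf (P)}. There are $T_1>0$, independent of $D$, and $\lambda_1=\lambda_1(D)>0$ such that
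\[
p_D(t,x,y)\asymp e^{-\lambda_1t}\,\Psi_1(x,1)\,\wh\Psi_1(y,1),\qquad t\ge T_1,\ x,y\in D.
\]
Here the comparison constants depend on $D$, and $-\lambda_1$ is the principal eigenvalue of the killed generator.
\end{thm}

\begin{remark}
(i) Some condition like {\bf (P)} is needed. Take a geometric stable process, $d\ge2$ and $D=\R^d\setminus\varepsilon\mathbb Z^d$. Then $p_D=p$, whereas the right side of \eqref{e:main} tends to $0$ with $\varepsilon$.

(ii) The paper \cite{CKK} also gives bounds, with non-matching exponents, for unbounded $\ell$, for $\beta<d+2$, and as $t\to\infty$ when $\ell(0+)=0$. We do not treat those regimes. In the last one, Theorem \ref{t:main} applies on every bounded time interval.
\end{remark}

\section{Preliminary estimates}\label{s:pre}
From now on {\bf (A)} and {\bf (P)} hold, $t\in(0,T]$, and
\[
\gamma:=\eta/2,\qquad \nu_\rho(z):=\nu(|z|\vee\rho),\qquad \sD:=\{2,1,\tfrac12,\tfrac14,\dots\}.
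\]
By {\bf (A)}, we have $L(\rho)-L(2\rho)\asymp\ell(\rho)\le C_0$ for all $\rho>0$, and
\begin{equation}\label{e:mom}
\int_{|h|<\rho}|h|J(h)dh\le C\rho\,\ell(\rho),\qquad \int_{|h|<\rho}|h|^\gamma J(h)dh\le C\rho^\gamma,\qquad \rho\le2.
\end{equation}
Since $|z|\vee\rho\le(|z'|\vee\rho)(1+|z-z'|/\rho)$, the doubling of $\nu$ gives
\begin{equation}\label{e:temp}
\nu_\rho(z')\le Ce^{|z-z'|/(2\rho)}\nu_\rho(z),\qquad z,z'\in\R^d,\ \rho>0.
\end{equation}
The function $L$ is continuous and $L(0+)=\infty$. Hence, for Borel $f\ge0$,
\begin{equation}\label{e:cov}
\int_{|h|<\rho}f\big(L(|h|)-L(\rho)\big)J(h)dh=\int_0^\infty f(u)du .
\end{equation}

Condition {\bf (P)} is used only through the next lemma.

\begin{lemma}\label{l:geo}
For $\rho\le2$ and $x,w\in\R^d$,
\begin{gather}
\int_{D\cap B(w,\rho)}\delta(z)^{-\gamma}dz\le C\rho^{d-\gamma},\label{e:aik}\\
\int_{D\cap\{\delta<\rho\}}\nu_\rho(x-z)\nu_\rho(z-w)dz\le C\nu_\rho(x-w).\label{e:3P}
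\end{gather}
\end{lemma}
\begin{proof}
For \eqref{e:aik}, sum {\bf (P)} over the dyadic values of $\delta$. If $\rho>1$, first cover the ball by boundedly many unit balls.

Next, split $\R^d$ into $B(x,\rho)$, dyadic shells about $x$ up to radius $1$, and the rest. By {\bf (P)} and the boundedness of $\ell$,
\begin{equation}\label{e:thin}
\int_{D\cap\{\delta<\rho\}}\nu_\rho(x-z)dz\le C\sum_{k\ge0}2^{-k\eta}+CL(1)\le C .
\end{equation}
For each $z$, one of $|x-z|$ and $|z-w|$ is at least $|x-w|/2$. The corresponding factor in \eqref{e:3P} is at most $C\nu_\rho(x-w)$, and \eqref{e:thin} applies to the other.
\end{proof}

Now fix $x\ne y$ in $D$, and denote the right side of \eqref{e:main} by $I$.

\begin{lemma}\label{l:H}
Let $\rho\le\rho'$ and $u=t(L(\rho)-L(\rho'))$. Then
\begin{equation}\label{e:ratio}
(1+u)^{-1}\le\frac{\Psi_t(x,\rho)}{\Psi_t(x,\rho')}\le 1+u,\qquad
\frac{e^{-u}}{(1+u)^2}\le\frac{H(\rho)}{H(\rho')}\le(1+u)^2e^{-u}.
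\end{equation}
In particular, $H(\rho)\le CH(\rho')$, $H(\rho)\asymp H(2\rho)$, and $H(\rho)\asymp H(1)$ for $\rho\ge1$. Moreover,
\begin{equation}\label{e:intH}
\int_{|h|<\rho}t\nu(h)H(|h|)dh\asymp H(\rho),\qquad \sum_{\rho\in\sD,\ \rho\le\rho'}t\ell(\rho)H(\rho)\le CH(\rho').
\end{equation}
\end{lemma}
\begin{proof}
The logarithm of $\Psi_t(x,\rho)/\Psi_t(x,\rho')$ is the difference of two non-negative integrals. One is over $B(x,\rho')\setminus(B(x,\rho)\cup D)$. The other is over $B(x,\rho)\setminus D$ and comes from the change of denominator. Both increase if $D$ is replaced by the empty set, and by \eqref{e:cov} they then equal
\[
\int_0^{u}\frac{dv}{1+v}\qquad\text{and}\qquad \int_0^\infty\Big(\frac1{1+v}-\frac1{1+u+v}\Big)dv .
\]
Each of these is $\log(1+u)$. The same holds for $\wh\Psi_t$, so \eqref{e:ratio} follows. The first part of \eqref{e:intH} is a consequence of \eqref{e:ratio} and \eqref{e:cov}. The second follows from the first by splitting the integral into dyadic shells.
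\end{proof}

For $\rho\in\sD$, put
\[
W_\rho:=\int_{\{\delta\ge\rho/8\}}\nu_\rho(x-w)\nu_\rho(w-y)dw,\qquad
W'_\rho:=\int_{\{\delta\ge\rho/8,\ R<2\rho\}}\nu_\rho(x-w)\nu_\rho(w-y)dw .
\]

\begin{lemma}\label{l:I}
{\rm(i)} If $0<\rho\le\delta(x)\vee\delta(y)$, then $t\nu_\rho(x-y)H(\rho)\le CI$.

{\rm(ii)} $\sum_{\rho\in\sD}t^2H(\rho)\big(W'_\rho+t\ell(\rho)W_\rho\big)\le CI$.
\end{lemma}
\begin{proof}
(i) Suppose, say, that $\rho\le\delta(x)$. Consider the points $z\in B(x,\rho/2)$ with $|z-x|\le|z-y|$. They cover at least half of each sphere about $x$ of radius less than $\rho/2$. They satisfy $R(z)=|z-x|$ and $\nu(z-y)\ge c\nu_\rho(x-y)$. Now apply \eqref{e:intH}.

(ii) Let $\delta(w)\ge\rho/8$. The set of $z\in B(w,\rho/16)$ with $|z-x|\wedge|z-y|\ge\rho/64$ has at least half the volume of that ball. On this set $R(z)\ge\rho/64$ and, by \eqref{e:temp},
\[
\nu_\rho(x-w)\nu_\rho(w-y)\le C\nu(x-z)\nu(z-y).
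\]
If $R(w)<2\rho$, then also $R(z)<3\rho$. Averaging over $z$ and using Fubini's theorem, we get
\[
W_\rho\le C\int_{\{R\ge\rho/64\}}\nu(x-z)\nu(z-y)dz,\qquad
W'_\rho\le C\int_{\{\rho/64\le R<3\rho\}}\nu(x-z)\nu(z-y)dz .
\]
Sum over $\rho$ under the integral sign and use Lemma \ref{l:H}.
\end{proof}

\section{Estimates of survival probability}\label{s:surv}
Let $X^\rho$ be the process obtained from $X$ by deleting the jumps of length at least $\rho$. Write $\tau^\rho$ for its exit time from $D$, $Q^\rho_s$ for its killed semigroup, and
\[
q^\rho_x(s):=\P_x(\tau^\rho>s),\qquad V^\rho_s:=\sum_{u\le s}|\Delta X^\rho_u| .
\]
Then $|X^\rho_s-X^\rho_0|\le V_s^\rho$. By Hunt's switching identity \cite[Chapter II]{Be}, $Q_s^\rho$ and $\wh Q_s^\rho$ are in duality with respect to Lebesgue measure. We shall also use Wald's identity: for a stopping time $S$ and $a>0$,
\begin{equation}\label{e:wald}
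\E_x\sum_{u\le S}|\Delta X^\rho_u|^a=\E_x[S]\int_{|h|<\rho}|h|^aJ(h)dh .
\end{equation}

\begin{prop}\label{p:surv}
For $\rho\le2$, $t\le T$ and $x\in D$,
\[
\int_0^tq_x^\rho(s)ds\asymp t\,\Psi_t(x,\rho).
\]
\end{prop}
\begin{proof}
For $j\ge0$ put
\[
r_j=2^{-j}\rho,\qquad \Lambda_j=t^{-1}+L(r_j)-L(\rho),\qquad J_j(h)=J(h)\1_{\{r_{j+1}\le|h|<r_j\}} .
\]
Then $m_j:=\int J_j=\Lambda_{j+1}-\Lambda_j\asymp\ell(r_j)\le C_0$. Since $\Lambda_j\ge1/T$, we have $\Lambda_{j+1}\le C\Lambda_j$, and therefore
\begin{equation}\label{e:sum}
\sum_{j\ge0}\frac{m_j}{\Lambda_j^2}\le C\sum_{j\ge0}\Big(\frac1{\Lambda_j}-\frac1{\Lambda_{j+1}}\Big)= Ct .
\end{equation}
Let $e_j$ be an independent exponential time of rate $\Lambda_j$, and let $\phi_j(z):=\P_z(\tau^{r_j}>e_j)$. This function is positive on $D$ and vanishes off $D$. As $q^\rho_x$ is non-increasing,
\[
t\phi_0(x)=\int_0^\infty e^{-s/t}q_x^\rho(s)ds\asymp\int_0^tq^\rho_x(s)ds .
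\]
So it suffices to show that $\phi_0(x)\asymp\Psi_t(x,\rho)$.

\smallskip
\emph{Step 1: an exact recursion.} The process $X^{r_j}$ is the sum of $X^{r_{j+1}}$ and an independent compound Poisson process with L\'evy density $J_j$. The minimum of $e_j$ and the first jump time of the latter is exponential with rate $\Lambda_{j+1}$. Let $Z$ have the law of $X^{r_{j+1}}_{e_{j+1}}$ under $\P_x(\,\cdot\mid\tau^{r_{j+1}}>e_{j+1})$. By the Markov property at that minimum,
\[
\phi_j(x)=\frac{\phi_{j+1}(x)}{\Lambda_{j+1}}\Big(\Lambda_j+\E\int J_j(h)\phi_j(Z+h)dh\Big).
\]
Equivalently,
\begin{equation}\label{e:rec}
\frac{\phi_j(x)}{\phi_{j+1}(x)}=1-\frac{k_j}{\Lambda_{j+1}},\qquad k_j:=\E\int J_j(h)\big(1-\phi_j(Z+h)\big)dh\in[0,m_j].
\end{equation}

\emph{Step 2: comparison with volume.} Let $\theta_j:=\int J_j(h)\1_{D^c}(x+h)dh$. We claim that
\begin{equation}\label{e:claim}
|k_j-\theta_j|\le Cm_j/\Lambda_j .
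\end{equation}
A path from $z\in D$ which leaves $D$ has total variation at least $\delta(z)$. By the subadditivity of $u\mapsto u^\gamma$, \eqref{e:wald} and \eqref{e:mom},
\begin{equation}\label{e:inner}
1-\phi_j(z)\le\delta(z)^{-\gamma}\,\E\sum_{u\le e_j}|\Delta X^{r_j}_u|^\gamma\le \frac{C r_j^\gamma}{\Lambda_j\,\delta(z)^\gamma},\qquad z\in D.
\end{equation}
We have $J_j\le Cm_jr_j^{-d}\1_{B(0,r_j)}$. So, by \eqref{e:aik}, the points $Z+h\in D$ contribute at most $Cm_j/\Lambda_j$ to $k_j$. The remaining part of $k_j$ equals $\E\int J_j(h)\1_{D^c}(Z+h)dh$.

If exactly one of $x+h$ and $Z+h$ belongs to $D$, then the value of $\delta$ at that point is at most $|Z-x|$. Hence \eqref{e:aik} gives
\[
\int J_j(h)\,\big|\1_{D^c}(Z+h)-\1_{D^c}(x+h)\big|\,dh\le Cm_j\big(|Z-x|/r_j\big)^\gamma .
\]
Apply \eqref{e:wald} to $X^{r_{j+1}}$ with $S=\tau^{r_{j+1}}\wedge e_{j+1}$. Since $\E_x[S]=\phi_{j+1}(x)/\Lambda_{j+1}$, we obtain
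\[
\phi_{j+1}(x)\,\E|Z-x|^\gamma\le\E_x\sum_{u\le S}|\Delta X_u^{r_{j+1}}|^\gamma\le Cr_j^\gamma\,\phi_{j+1}(x)/\Lambda_{j+1}.
\]
The factor $\phi_{j+1}(x)$ cancels, however small it is. This proves \eqref{e:claim}.

\smallskip
\emph{Step 3: summation.} The ratio in \eqref{e:rec} is at least $\Lambda_j/\Lambda_{j+1}\ge c$, and $m_j^2\le Cm_j$. Hence
\[
\log\frac{\phi_j(x)}{\phi_{j+1}(x)}=-\frac{\theta_j}{\Lambda_{j+1}}+O\Big(\frac{m_j}{\Lambda_j^2}\Big).
\]
On the shell $r_{j+1}\le|z-x|<r_j$, the denominator in \eqref{e:Psi} lies between $\Lambda_j$ and $\Lambda_{j+1}$. So the contribution of this shell to the integral in \eqref{e:Psi} is $\theta_j/\Lambda_{j+1}+O(m_j/\Lambda_j^2)$. Finally, $\phi_j(x)\to1$ by \eqref{e:inner}. Summing over $j$ and using \eqref{e:sum}, we get $|\log\phi_0(x)-\log\Psi_t(x,\rho)|\le Ct$.
\end{proof}

We also need to control the displacement of surviving paths. Let
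\[
F^\rho_x(s):=\E_x\big[e^{V^\rho_s/\rho};\,\tau^\rho>s\big].
\]

\begin{lemma}\label{l:F}
For $\rho\le2$, $s\le t\le T$ and $x\in D$, we have $\E e^{V_s^\rho/\rho}\le C$ and
\[
\int_0^tF^\rho_x(u)du\le Ct\Psi_t(x,\rho),\qquad F^\rho_x(s)-q^\rho_x(s)\le Ct\ell(\rho)\Psi_t(x,\rho).
\]
\end{lemma}
\begin{proof}
Let $\Phi:=\int_{|h|<\rho}(e^{|h|/\rho}-1)J(h)dh$. By \eqref{e:mom}, $\Phi\le C\ell(\rho)\le C$, and so $\E e^{V^\rho_s/\rho}=e^{s\Phi}\le C$. Stop the martingale $e^{V^\rho_s/\rho}-\Phi\int_0^se^{V^\rho_u/\rho}du$ at $s\wedge\tau^\rho$. This gives
\[
F_x^\rho(s)-q_x^\rho(s)\le\E_x\big[e^{V^\rho_{s\wedge\tau^\rho}/\rho}-1\big]=\Phi\int_0^sF_x^\rho(u)du .
\]
By Gronwall's lemma, $\int_0^tF^\rho_x\le e^{t\Phi}\int_0^tq^\rho_x$. Both assertions now follow from Proposition \ref{p:surv}.
\end{proof}

\section{Small time Dirichlet heat kernel estimates}\label{s:small}
Define the \emph{effective size} of a jump from $z$ to $z'$ by
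\[
\sigma(z,z'):=|z-z'|\wedge\big(\delta(z)\vee\delta(z')\big)\le1 .
\]
For $\rho\in\sD$, let $P^\rho_s$ be the semigroup of $X$ killed on leaving $D$ and also at the first jump of effective size at least $\rho$. The jumps of length at least $\rho$ which remain allowed have the kernel
\[
N_\rho(z,z'):=J(z'-z)\,\1\big\{z,z'\in D,\ |z-z'|\ge\rho,\ \delta(z)\vee\delta(z')<\rho\big\}.
\]
Conditioning on the jumps of length at least $\rho$, we find that $P_s^\rho=e^{-sL(\rho)}M^\rho_s$, where
\begin{equation}\label{e:series}
M^\rho_s:=Q^\rho_s+\sum_{n\ge1}\int_{s_0+\dots+s_n=s}Q^\rho_{s_0}N_\rho Q^\rho_{s_1}\cdots N_\rho Q^\rho_{s_n}\,ds_0\cdots ds_{n-1}.
\end{equation}
Since $\sigma$ is symmetric, $M_s^\rho$ and $\wh M_s^\rho$ are in duality. Put
\[
f_x(s):=q^\rho_x(s)+\Psi_t(x,\rho),\qquad g^*(z):=\sup_{B(z,\rho/10)}g .
\]

\begin{lemma}\label{l:M}
Let $\rho\in\sD$, $s\le t\le T$ and $x\in D$. For all $w\in\R^d$ and Borel $g\ge0$,
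\begin{align}
\int M^\rho_s(x,dz)\,\nu_\rho(z-w)&\le Cf_x(s)\,\nu_\rho(x-w),\label{e:M1}\\
\int M^\rho_s(x,dz)\,g(z)&\le Cf_x(s)\Big(g^*(x)+t\int\nu_\rho(x-z)g^*(z)dz\Big).\label{e:M2}
\end{align}
\end{lemma}
\begin{proof}
Let $g_w(z):=\nu_\rho(z-w)$ and $B_w:=B(w,\rho/10)$. For $u\le t$, \eqref{e:temp}, Lemma \ref{l:F} and \eqref{e:3P} give
\begin{equation}\label{e:QN}
Q^\rho_ug_w(z)\le CF_z^\rho(u)g_w(z)\le Cg_w(z),\qquad N_\rho g_w\le Cg_w .
\end{equation}
Consequently, the $n$-th term of \eqref{e:series}, applied to $g_w$ at the point $x$, is at most
\[
\frac{C^nt^{n-1}}{(n-1)!}\;g_w(x)\int_0^tF_x^\rho(u)du .
\]
By Lemma \ref{l:F}, these terms sum to at most $Ct\Psi_t(x,\rho)g_w(x)$. The same lemma gives $F_x^\rho(s)\le Cf_x(s)$, which takes care of the term $Q_s^\rho$. This proves \eqref{e:M1}.

For \eqref{e:M2}, write $M^\rho_s(x,\cdot)=\mu_0+\mu_1$, where $\mu_0$ is the restriction of $Q^\rho_s(x,\cdot)$ to $B_x$. Clearly $\int g\,d\mu_0\le q_x^\rho(s)g^*(x)$. We claim that
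\begin{equation}\label{e:mu1}
\mu_1(B_w)\le Ct\Psi_t(x,\rho)\,\rho^d\nu_\rho(x-w),\qquad w\in\R^d.
\end{equation}
If $X^\rho$ starts at $x$ and $X^\rho_s\in B_w\setminus B_x$, then $e^{V_s^\rho/\rho}-1\ge ce^{|x-w|/\rho}$. By Lemma \ref{l:F},
\[
Q^\rho_s(x,B_w\setminus B_x)\le Ce^{-|x-w|/\rho}\,t\ell(\rho)\Psi_t(x,\rho).
\]
By \eqref{e:temp}, this is bounded by the right side of \eqref{e:mu1}.

Next, $Q^\rho_u\1_{B_w}(z)\le Ce^{-|z-w|/\rho}$ by Lemma \ref{l:F}. Hence $N_\rho Q_u^\rho\1_{B_w}\le C\rho^dg_w$, again by \eqref{e:temp}. Using this for the last two factors of each term with $n\ge1$ in \eqref{e:series}, and \eqref{e:QN} for the other factors, we sum the series as before. This proves \eqref{e:mu1}. Finally,
\[
\int g\,d\mu_1=\frac1{|B_0|}\int\!\!\int_{B_w}g\,d\mu_1\,dw\le C\rho^{-d}\int g^*(w)\mu_1(B_w)dw ,
\]
and \eqref{e:M2} follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}.}

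{\bf (Upper bound)} Consider a path which stays in $D$ up to time $t$. Almost surely it has jumps, and only finitely many of them are longer than any given positive number. So the largest effective size of its jumps is attained, and lies in $[\rho/2,\rho)$ for exactly one $\rho\in\sD$. Let
\[
K_\rho(z,z'):=J(z'-z)\,\1\big\{z,z'\in D,\ \rho/2\le\sigma(z,z')<\rho\big\}.
\]
We bound the indicator of this event by the number of jumps with effective size in $[\rho/2,\rho)$. The compensation formula and the Markov property then give, for $g\ge0$,
\[
\E_x[g(X_t);\tau_D>t]\le\sum_{\rho\in\sD}\int_0^tP^\rho_sK_\rho P^\rho_{t-s}g(x)\,ds .
\]
By duality, for almost every $y$,
\begin{equation}\label{e:dec}
p_D(t,x,y)\le\sum_{\rho\in\sD}U_\rho[K_\rho],
\end{equation}
where
\[
U_\rho[k]:=e^{-tL(\rho)}\int_0^t\!\iint M^\rho_s(x,dz)\,k(z,z')\,\wh M^\rho_{t-s}(y,dz')\,ds .
\]

Suppose that $\rho/2\le\sigma(z,z')<\rho$. Then $|z-z'|\ge\rho/2$, and the deeper of the two points has $\delta\ge\rho/2$. Moreover, either that point has $\delta<\rho$, or $|z-z'|<\rho$. Thus
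\[
K_\rho(z,z')\le C(k_1+k_2)(z,z')+C(k_1+k_2)(z',z),
\]
where
\begin{align*}
k_1(z,z')&:=\nu_\rho(z-z')\,\1\{\rho/2\le\delta(z)<\rho\},\\
k_2(z,z')&:=\nu(\rho)\,\1\{\delta(z)\ge\rho/2,\ \rho/2\le|z-z'|<\rho\}.
\end{align*}
The quantity $I$ is unchanged if we exchange $x$ with $y$ and $X$ with its dual. It is therefore enough to bound $\sum_\rho U_\rho[k_1]$ and $\sum_\rho U_\rho[k_2]$ by $CI$.

The function $f_x(s)$ is non-increasing in $s$, and $\wh f_y(t-s)$ is non-decreasing. By Chebyshev's integral inequality and Proposition \ref{p:surv},
\begin{equation}\label{e:cheb}
e^{-tL(\rho)}\int_0^tf_x(s)\wh f_y(t-s)ds\le\frac{e^{-tL(\rho)}}t\int_0^tf_x(s)ds\int_0^t\wh f_y(s)ds\le CtH(\rho).
\end{equation}

For $k_1$, apply \eqref{e:M1} in the variable $z'$. Then apply \eqref{e:M2} to the function $g(z)=\nu_\rho(z-y)\1\{\rho/2\le\delta(z)<\rho\}$, which satisfies
\[
g^*(z)\le C\nu_\rho(z-y)\1\{\rho/4\le\delta(z)<2\rho\}.
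\]
Together with \eqref{e:cheb}, this gives
\begin{equation}\label{e:U1}
U_\rho[k_1]\le CtH(\rho)\Big(\nu_\rho(x-y)\,\1\{\rho/4\le\delta(x)<2\rho\}+tW_\rho'\Big).
\end{equation}

For $k_2$, apply \eqref{e:M2} in both variables. The supremum of $k_2$ over $B_z\times B_{z'}$ is at most
\[
k_3(z,z'):=\nu(\rho)\,\1\{\delta(z)\ge\rho/4,\ \rho/4\le|z-z'|<2\rho\}.
\]
Hence $U_\rho[k_2]$ is at most $CtH(\rho)$ times
\begin{multline*}
k_3(x,y)+t\int k_3(x,z')\nu_\rho(z'-y)dz'+t\int\nu_\rho(x-z)k_3(z,y)dz\\
+t^2\iint\nu_\rho(x-z)k_3(z,z')\nu_\rho(z'-y)\,dz\,dz'.
\end{multline*}
We estimate the three integral terms in turn.
\begin{itemize}
\item The first vanishes unless $\delta(x)\ge\rho/4$. In that case it is at most $Ct\ell(\rho)\nu_\rho(x-y)\le CtW'_\rho$, because $B(x,\rho/8)\subset\{\delta\ge\rho/8,\ R<2\rho\}$.
\item In the second, $\delta(z)\ge\rho/4$ and $R(z)\le|z-y|<2\rho$. So it is at most $CtW_\rho'$.
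\item In the third, integrating in $z'$ gives the bound $Ct^2\ell(\rho)W_\rho$.
\end{itemize}
Thus
\begin{multline}\label{e:U2}
U_\rho[k_2]\le CtH(\rho)\Big(\nu_\rho(x-y)\,\1\{\delta(x)\ge\rho/4,\ \rho/4\le|x-y|<2\rho\}\\
+tW'_\rho+t^2\ell(\rho)W_\rho\Big).
\end{multline}

Each indicator in \eqref{e:U1} and \eqref{e:U2} is non-zero for at most three values of $\rho\in\sD$, and these satisfy $\rho/4\le\delta(x)$. By Lemma \ref{l:I}(i), applied with $\rho/4$, the corresponding terms are at most $CI$. The other terms sum to at most $CI$ by Lemma \ref{l:I}(ii). In view of \eqref{e:dec}, we have $p_D(t,x,y)\le CI$.

\smallskip
{\bf (Lower bound)} By \eqref{e:mom}, we can fix $\varepsilon\in(0,1/2]$ so that, for all $\rho\le1$,
\begin{equation}\label{e:eps}
\frac4\rho\int_{|h|<\varepsilon\rho}|h|J(h)dh\le\frac1{2T}.
\end{equation}
Let $\rho\in\sD$ with $\rho\le1$, and write $Q_s=Q_s^{\varepsilon\rho}$ and $q=q_x^{\varepsilon\rho}$. If $\delta(z)\ge\rho$ and $s\le T$, then Markov's inequality and \eqref{e:eps} give
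\begin{equation}\label{e:stay}
Q_s(z,B(z,\rho/4))\ge\P(V_s^{\varepsilon\rho}<\rho/4)\ge1/2 .
\end{equation}
For an arbitrary $x\in D$, we use \eqref{e:wald} at the time $s\wedge\tau^{\varepsilon\rho}$ instead. It gives
\[
\P_x\big(V^{\varepsilon\rho}_s\ge\rho/4,\ \tau^{\varepsilon\rho}>s\big)\le\frac1{2T}\int_0^sq(u)du .
\]
By the monotonicity of $q$, Proposition \ref{p:surv} and \eqref{e:ratio}, it follows that
\begin{equation}\label{e:start}
\int_0^{t/3}Q_s(x,B(x,\rho/4))ds\ge\frac12\int_0^{t/3}q(s)ds\ge\frac16\int_0^tq(s)ds\ge ct\Psi_t(x,\rho).
\end{equation}
The same holds for the dual process started at $y$.

Let $A_\rho$ be the event that
\begin{itemize}
\item $\tau_D>t$;
\item $X$ has exactly two jumps of length at least $\varepsilon\rho$ in $[0,t]$;
\item the earlier of them lands at a point $z$ with $\rho\le\delta(z)\wedge|x-z|\wedge|X_t-z|<2\rho$.
\end{itemize}
On $A_\rho$, these two jumps are the two longest jumps of the path. So $z$, and hence $\rho$, is determined by the path, and the events $A_\rho$ are disjoint.

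Condition on the two jumps, and use duality for the last piece of the path. The density of $X_t$ on $A_\rho$ at the point $y$ is then at least
\begin{multline*}
e^{-tL(\varepsilon\rho)}\int_0^{t/3}\!\!ds\int_0^{t/3}\!\!ds'\int_{\{\rho\le R(z)<2\rho\}}\!\!dz\\
\times\iiint Q_s(x,dx')\,J(z-x')\,Q_{t-s-s'}(z,dz')\,J(y'-z')\,\wh Q_{s'}(y,dy'),
\end{multline*}
where $x',z',y'$ range over the balls of radius $\rho/4$ about $x,z,y$. Indeed, for such points both jumps have length at least $\rho/2\ge\varepsilon\rho$. For the same points we have $J(z-x')\ge c\nu(x-z)$ and $J(y'-z')\ge c\nu(z-y)$.

Now use \eqref{e:stay}, \eqref{e:start} and $L(\varepsilon\rho)\le L(\rho)+C$. The last display is at least
\[
ct^2H(\rho)\int_{\{\rho\le R(z)<2\rho\}}\nu(x-z)\nu(z-y)dz .
\]
Summing over $\rho$ and using Lemma \ref{l:H}, we get $p_D(t,x,y)\ge cI$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{c:fat}.}
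By Remark \ref{r:setup}(i), Theorem \ref{t:main} applies. Let
\[
I':=t^2\int_{\R^d}\nu(h)\nu_r(h)H(|h|)dh .
\]
By \eqref{e:intH}, the part of $I'$ over $|h|<r$ is comparable to $t\nu(r)H(r)$. So it suffices to show that $I\asymp I'$.

If $|z-x|\le|z-y|$, then $R(z)\le|z-x|$ and $|z-y|\ge|z-x|\vee(r/2)$. The same holds with $x$ and $y$ exchanged. Hence $I\le CI'$ by Lemma \ref{l:H}.

Conversely, let $\rho\in\sD$ with $\rho\le R_0$, and choose a ball $B(w,\kappa\rho)\subset D\cap B(x,\rho)$. On at least half of $B(w,\kappa\rho/2)$ we have
\[
\kappa\rho/8\le R(z)\le\rho,\qquad \nu(x-z)\nu(z-y)\ge c\nu(\rho)\nu(\rho\vee r).
\]
As $\rho$ varies, these sets have bounded overlap. Therefore
\[
I\ge c\sum_{\rho\in\sD,\ \rho\le R_0}t^2\ell(\rho)\nu(\rho\vee r)H(\rho).
\]
This sum dominates the part of $I'$ over $|h|<R_0/2$. The rest of $I'$ is at most $Ct^2\nu(1\vee r)H(1)$, which is dominated by the term with the largest $\rho$. \qed

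\section{Large time estimates}\label{s:large}

\noindent{\bf Proof of Theorem \ref{t:large}.}
In this proof, constants may depend on $D$. By assumption, there is $c_0>0$ with $L(\rho)-L(1)\ge c_0\log(1/\rho)$ for $\rho\le1$. Take $t=T_1:=4d/c_0$.

By \eqref{e:ratio}, $H(\rho)\le C\rho^{2d}H(1)$ for $\rho\le1$. Also $\nu(x-z)\nu(z-y)\le CR(z)^{-2d}$. So $I\le C|D|H(1)$. Integrating over a fixed ball in $D$, with small neighbourhoods of $x$ and $y$ removed, gives $I\ge cH(1)$.

By \eqref{e:cov}, the ratio $\Psi_t(x,1)/\Psi_1(x,1)$ lies between $t\wedge t^{-1}$ and $t\vee t^{-1}$. Write $\Psi=\Psi_1(\cdot,1)$ and $\wh\Psi=\wh\Psi_1(\cdot,1)$. Theorem \ref{t:main} now gives
\begin{equation}\label{e:IU}
p_D(T_1,x,y)\asymp\Psi(x)\wh\Psi(y).
\end{equation}

Let $P^D_s$ be the killed semigroup. By \eqref{e:IU}, $\wh P^D_{T_1}$ is a Hilbert--Schmidt operator on $L^2(D)$ with a positive kernel. By Jentzsch's theorem \cite[Theorem V.6.6]{Sc}, its spectral radius is a simple eigenvalue, with a positive eigenfunction $\varphi$. Every $\wh P^D_s$ commutes with $\wh P^D_{T_1}$, so $\wh P^D_s\varphi=e^{-\lambda_1s}\varphi$ for some $\lambda_1$. Since $D$ is bounded, $\lambda_1>0$. By \eqref{e:IU}, $\varphi\asymp\wh\Psi$ almost everywhere. Thus, for $g\ge0$ and $t\ge T_1$,
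\[
P_t^Dg(x)\asymp\Psi(x)\int_D\varphi\,P^D_{t-T_1}g\,dy=e^{-\lambda_1(t-T_1)}\Psi(x)\int_D\varphi\,g\,dy .
\]
This is the assertion. \qed

\section{Examples}
In this section $D$ is bounded, $t\le T$ and $r=|x-y|$. We assume that, near the origin, $J(z)\asymp|z|^{-d}$ and
\begin{equation}\label{e:model}
J(z)=\frac{\alpha}{|\mathbb S^{d-1}|}\,|z|^{-d}+\text{an integrable function}.
\end{equation}
This covers the geometric stable process with exponent $\log(1+|\xi|^\alpha)$, $0<\alpha\le2$. By Remark \ref{r:setup}(ii) it also covers, with $\alpha=2$, the Dirichlet logarithmic Laplacian of \cite{CW}. Indeed, on a bounded set that operator is minus the generator of such a process, plus a constant.

Under \eqref{e:model}, $e^{-tL(\rho)}\asymp\rho^{\alpha t}$ for $\rho\le1$. By \eqref{e:cov}, an integrable change of $J$ alters $\log\Psi_t$ by a bounded amount. Let $\theta(x,s)$ be the proportion of the sphere $\partial B(x,s)$ which lies outside $D$. Then
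\begin{equation}\label{e:theta}
\Psi_t(x,\rho)\asymp\wh\Psi_t(x,\rho)\asymp\exp\bigg(-\int_0^\rho\frac{\alpha t\,\theta(x,s)}{1+\alpha t\log(\rho/s)}\,\frac{ds}s\bigg),\qquad\rho\le1.
\end{equation}
If $D$ is $\kappa$-fat and $T<d/\alpha$, then \eqref{e:ratio} shows that the second term in Corollary \ref{c:fat} is dominated by the first. So
\begin{equation}\label{e:prod}
p_D(t,x,y)\asymp t\,r^{\alpha t-d}\,\Psi_t(x,r)\Psi_t(y,r).
\end{equation}

\begin{example}[Smooth sets]\label{x:smooth}
Let $D$ be $C^{1,1}$. Then $\theta(x,s)=\frac12+O(\delta(x)/s+s)$ for $\delta(x)<s\le1$, and hence
\[
\Psi_t(x,\rho)\asymp\big(1+t\log_+(\rho/\delta(x))\big)^{-1/2}.
\]
Thus \eqref{e:prod} identifies the constant $c$ in \eqref{e:ckk}. It also shows that the boundary factors involve $L(\delta(x))-L(r)$ rather than $L(\delta(x))$.

Take a geometric stable process, fix $t$, and let $\delta(x)\asymp\delta(y)\asymp r\to0$. Corollary \ref{c:fat}, applied to $D$ and to $\R^d$, gives
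\[
\frac{p_D(t,x,y)}{p(t,x,y)}\asymp
\begin{cases}
1,& t<d/\alpha,\\
\log\log(1/r)/\log(1/r),& t=d/\alpha,\\
1/\log(1/r),& t>d/\alpha.
\end{cases}
\]
On the other hand, $\P_x(\tau_D>t)\P_y(\tau_D>t)\asymp1/\log(1/r)$ by \cite[Section 4]{CKK}. So the factorization \eqref{e:fact} fails for every $t\le d/\alpha$.
\end{example}

\begin{example}[Corners]
Let $D\subset\R^2$ be a polygon with a vertex of interior angle $\vartheta\in(0,2\pi)$ at the origin, and let $x$ be near that vertex. The function $\theta(x,s)$ equals $1/2$ for $\delta(x)<s<|x|$ and $1-\vartheta/(2\pi)$ for $|x|<s<1$, up to an error whose integral against $ds/s$ is bounded. By \eqref{e:theta},
\[
\Psi_t(x,\rho)\asymp\Big(1+t\log_+\frac\rho{\delta(x)}\Big)^{-1/2}\Big(1+t\log_+\frac\rho{|x|}\Big)^{\frac{\vartheta}{2\pi}-\frac12}.
\]
In particular, along the bisector $p_D(t,x,y)$ decays like $(\log(1/|x|))^{-1+\vartheta/(2\pi)}$, for fixed $t$ and $y$.
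\end{example}

\begin{example}[Cusps]
Let $d\ge2$, $m>1$ and
\[
D=\{(z_1,\widetilde z):0<z_1<1,\ |\widetilde z|<z_1^m\}.
\]
This set satisfies {\bf (P)} but is not $\kappa$-fat. Let $x=(a,0)$ and $y=(b,0)$ with $0<2a\le b\le1/4$. The integral $\int_{\delta(x)}^1(1-\theta(x,s))\,ds/s$ is bounded, so
\[
\Psi_t(x,\rho)\asymp\big(1+t\log_+(\rho/a^m)\big)^{-1},
\]
and similarly for $y$.

By \eqref{e:intH} and \eqref{e:thin}, the part of \eqref{e:main} with $z_1<2b$ is at most $Ct\nu(b)H(b^m)$. By Lemma \ref{l:I}(i), this quantity is also at most $CI$. On the cross-section $z_1=s\ge2b$ we have $R(z)\le Cs^m$, and $R(z)\asymp s^m$ on a fixed proportion of it, away from the base $z_1=1$. Therefore
\[
p_D(t,x,y)\asymp\frac{t\,b^{m\alpha t-d}}{1+t\log(b/a)}
+t^2\int_b^1\frac{s^{m(d-1+\alpha t)-2d}}{(1+t\log(s/a))(1+t\log(s/b))}\,ds .
\]
The first term comes from paths which spend most of their time near $y$. The second comes from paths which wait in a wider part of the cusp.
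\end{example}

\begin{thebibliography}{99}
\bibitem{Be} J. Bertoin. \emph{L\'evy processes}. Cambridge University Press, 1996.
\bibitem{Bj} J. Bj\"orn. Boundary estimates and a Wiener criterion for the fractional Laplacian. arXiv:2107.04364.
\bibitem{BGR10} K. Bogdan, T. Grzywny and M. Ryznar. Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. \emph{Ann. Probab.}, 38:1901--1923, 2010.
\bibitem{BGR14} K. Bogdan, T. Grzywny and M. Ryznar. Dirichlet heat kernel for unimodal L\'evy processes. \emph{Stochastic Process. Appl.}, 124:3612--3650, 2014.
\bibitem{BGR15} K. Bogdan, T. Grzywny and M. Ryznar. Barriers, exit time and survival probability for unimodal L\'evy processes. \emph{Probab. Theory Related Fields}, 162:155--198, 2015.
\bibitem{BJ} K. Bogdan and T. Jakubowski. Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. \emph{Comm. Math. Phys.}, 271:179--198, 2007.
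\bibitem{CW} H. Chen and T. Weth. The Dirichlet problem for the logarithmic Laplacian. \emph{Comm. Partial Differential Equations}, 44:1100--1139, 2019.
\bibitem{CKW} X. Chen, P. Kim and J. Wang. Two-sided Dirichlet heat kernel estimates of symmetric stable processes on horn-shaped regions. \emph{Math. Ann.}, 384, 2022.
\bibitem{CKS10} Z.-Q. Chen, P. Kim and R. Song. Heat kernel estimates for the Dirichlet fractional Laplacian. \emph{J. Eur. Math. Soc.}, 12:1307--1329, 2010.
\bibitem{CKS14} Z.-Q. Chen, P. Kim and R. Song. Dirichlet heat kernel estimates for rotationally symmetric L\'evy processes. \emph{Proc. Lond. Math. Soc.}, 109:90--120, 2014.
\bibitem{CKK} S. Cho, J. Kang and P. Kim. Estimates of Dirichlet heat kernels for unimodal L\'evy processes with low intensity of small jumps. arXiv:1901.08745.
\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek. Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings. \emph{J. Math. Pures Appl.}, 143:208--256, 2020.
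\bibitem{Da} D. A. Darling. The influence of the maximum term in the addition of independent random variables. \emph{Trans. Amer. Math. Soc.}, 73:95--107, 1952.
\bibitem{GRT} T. Grzywny, M. Ryznar and B. Trojan. Asymptotic behaviour and estimates of slowly varying convolution semigroups. \emph{Int. Math. Res. Not.}, (23):7193--7258, 2019.
\bibitem{HLS} V. Hern\'andez-Santamar\'ia, L. F. L\'opez R\'ios and A. Salda\~na. Optimal boundary regularity and a Hopf-type lemma for Dirichlet problems involving the logarithmic Laplacian. arXiv:2401.18033.
\bibitem{KaM} M. Kassmann and A. Mimica. Intrinsic scaling properties for nonlocal operators. \emph{J. Eur. Math. Soc.}, 19:983--1011, 2017.
\bibitem{KLW} M. Kim, S.-C. Lee and M. Weidner. Capacitary estimates for solutions to nonlocal Dirichlet problems. arXiv:2608.09503.
\bibitem{KM} P. Kim and A. Mimica. Green function estimates for subordinate Brownian motions: stable and beyond. \emph{Trans. Amer. Math. Soc.}, 366:4383--4422, 2014.
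\bibitem{Le} {\L}. Le\.zaj. Non-symmetric stable processes: Dirichlet heat kernel, Martin kernel and Yaglom limit. arXiv:2310.08570.
\bibitem{Lu} J. Luukkainen. Assouad dimension: antifractal metrization, porous sets, and homogeneous measures. \emph{J. Korean Math. Soc.}, 35:23--76, 1998.
\bibitem{Ma} V. G. Maz'ya. Regularity at the boundary of solutions of elliptic equations and conformal mapping. \emph{Dokl. Akad. Nauk SSSR}, 152:1297--1300, 1963.
\bibitem{Sc} H. H. Schaefer. \emph{Banach lattices and positive operators}. Springer, 1974.
\bibitem{Sen} A. Sen. Fine boundary regularity and Pohozaev identity for the logarithmic Laplacian. arXiv:2612.12497.
\bibitem{Va} N. Th. Varopoulos. Gaussian estimates in Lipschitz domains. \emph{Canad. J. Math.}, 55:401--431, 2003.
\bibitem{Zh} Q. S. Zhang. The boundary behavior of heat kernels of Dirichlet Laplacians. \emph{J. Differential Equations}, 182:416--430, 2002.
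\end{thebibliography}
\end{document}
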